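\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{Wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgnrep}{\mathbf{sgn}}

\begin{document}

\title{A linear threshold in Aldous' order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon and Kozma used the interchange process to order the irreducible
representations of $S_n$. They proved that for $n\ge4k^2+4k$ a diagram with
$n-k$ boxes in its first row lies above a diagram with $n-k$ boxes in its
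first column. We show that $n\ge3k+1$ suffices, and that the constant $3$
cannot be lowered below $(3+\sqrt2)/2$. We also give a condition which does
not involve $n$: a diagram with $k$ boxes below its first row lies above every
diagram with at least $20k\log(8k)$ boxes below row $6k$.
\end{abstract}

\maketitle

\section{Aldous' order}
Place $n$ distinct marbles on the vertices $1,\dotsc,n$, and let the marbles
at $x$ and $y$ trade places at rate $a_{x,y}=a_{y,x}\ge0$. This is the
\emph{interchange process} on the weighted graph $A=\{a_{x,y}\}$. Up to sign,
its generator is the element
\[
\Delta_A=\sum_{x<y}a_{x,y}\nabla_{xy},\qquad \nabla_{xy}=\id-(xy),
\]
of the group ring $\R[S_n]$. It acts in every representation $\rho$ as a
positive semidefinite matrix, whose smallest and largest eigenvalues we denote
by $\lambda_1(A;\rho)$ and $\lambda_{\max}(A;\rho)$.

For the complete graph all eigenvalues were found by Diaconis \& Shahshahani
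\cite{DS81}. For a general graph the basic result is Aldous' conjecture, proved
by Caputo, Liggett \& Richthammer \cite{CLR10}: among the nontrivial
irreducible representations, $\lambda_1(A;\rho)$ is smallest at
$\rho=[n-1,1]$. This led Alon \& Kozma \cite{AK13} to define the
\textbf{Aldous order} on Young diagrams of size $n$,
\[
\tau\succeq\sigma\iff\lambda_1(A;\tau)\le\lambda_1(A;\sigma)\text{ for all }A,
\]
with $\tau\succ\sigma$ meaning that in addition $\tau\neq\sigma$. The hooks
form a chain in this order, by a result of Bacher \cite{B94}. A much larger
family of entries is the following.

\begin{thm*}[Alon \& Kozma \cite{AK13}]
Suppose $n\ge4k^2+4k$. If the first row of $\tau$ and the first column of
$\sigma$ both have length at least $n-k$, then $\tau\succ\sigma$.
\end{thm*}

As far as we know, this range has not been enlarged since. Recently Alon
\cite{A26} studied comparisons up to a multiplicative constant. He showed that
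$\tau\succeq\sigma$ forces $\tau\trianglerighteq\sigma$ in the domination
order, and that conversely $\tau\trianglerighteq\sigma$ implies
$\lambda_1(A;\sigma)\ge n^{-3}\lambda_1(A;\tau)$. He also proved that
$\lambda_1(A;\sigma)\ge c(n-\sigma_1)\lambda_1(A;[n-1,1])$ when the first row
$\sigma_1$ is at least $n/2$. Here we are concerned with the order itself,
where no constant may be lost. Our result is as follows; logarithms are
natural.

\begin{theorem}\label{thm:main}
Let $1\le k<n/2$, let $\tau$ have at least $n-k$ boxes in its first row, and
let $\sigma$ have $r$ rows. Each of the following conditions implies
$\tau\succ\sigma$.
\begin{enumerate}
\item $r\ge(n+k+1)/2$.
\item $\sigma$ has at least $20k\log(8k)$ boxes below row $6k$.
\item $r\ge8k\log\big(4\min(r,n/r)\big)$.
\end{enumerate}
In particular, the theorem of Alon \& Kozma holds for all $n\ge3k+1$.
\end{theorem}

The last sentence is clause (1) with $r\ge n-k$. Clauses (2) and (3) are of a
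different kind, since they allow $\sigma$ to have a very long first row as
well. For fixed $k$, a bounded number of rows puts $\sigma$ below $\tau$,
however large $n$ is.

How far can one go? The hook $[n-k,1^k]$ dominates $\sigma$ exactly when
$r\ge k+1$. So one might hope that $k+1$ rows are always enough, which would
give the theorem of Alon \& Kozma for $n\ge2k+1$. This is false, and by a
linear margin.

\begin{theorem}\label{thm:neg}
Let $7\le r<\frac{1+\sqrt2}{2}k$, $k<n$ and $n\ge\sqrt2\,r+2$. Then there is a
diagram $\sigma$ with $r$ rows such that $[n-k,1^k]\not\succeq\sigma$.
\end{theorem}

Let $n_0(k)$ be the least integer such that the conclusion of Alon \& Kozma
holds for all $n\ge n_0(k)$. Applying theorem \ref{thm:neg} with
$r=\lfloor\frac{1+\sqrt2}2k\rfloor$ and $n=r+k$, we get for $k\ge6$
\[
2.207\,k<\frac{3+\sqrt2}{2}\,k\le n_0(k)\le3k+1 .
\]
Thus the growth of $n_0$ is linear, and clause (2) is optimal up to constants
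and the logarithm.

In both parts of the proof we put an elementary quantity between
$\lambda_1(A;\tau)$ and $\lambda_1(A;\sigma)$. For clause (1) it is the sum of
the $k+1$ smallest degrees of $A$ (\S\ref{sec:deg}). For clauses (2) and (3)
it is $\frac52k$ times the $4k^{\text{th}}$ eigenvalue of the graph Laplacian
(\S\ref{sec:low}). We end this introduction with the two points that we were
not able to settle.

\begin{ques*}
Is $n_0(k)/k\to(3+\sqrt2)/2$? Is there an absolute constant $C$ such that, for
all $n$, every diagram with $Ck$ rows lies below every diagram with at most $k$
boxes outside the first row?
\end{ques*}

\section{Some facts from representation theory}\label{sec:rep}
We collect here the standard results that will be used; see \cite{FH91,S00}.
All representations are real and carry an invariant inner product. We identify
a diagram with its representation, write $\sigma'$ for the reflected diagram,
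and write $\Sym(X)$ for the group of permutations of a set $X$. Put
$\wt(A)=\sum_{x<y}a_{x,y}$. Since $\sigma'=\sigma\otimes\sgnrep$,
\begin{equation}\label{eq:dual}
\lambda_1(A;\sigma)=2\wt(A)-\lambda_{\max}(A;\sigma').
\end{equation}

\subsection{Young diagrams}
Fill the boxes of $\sigma$ with the numbers $1,\dotsc,n$. Let $a_\sigma$ be the
sum of the permutations preserving each row, and $b_\sigma$ the signed sum of
those preserving each column. Then $\sigma$ is realized as the left ideal
$\R[S_n]a_\sigma b_\sigma$. Viewed as a function on $S_n$, any $f$ in this
ideal satisfies
\begin{equation}\label{eq:anti}
f(\pi v)=\sign(v)f(\pi)\qquad\text{whenever $v$ preserves each column.}
\end{equation}

\emph{Pieri's rule} says that the components of the induced representation
$\Ind(\alpha\otimes[j])$ are the diagrams obtained from $\alpha$ by adding $j$
boxes, no two in one column. For $\Ind(\alpha\otimes[1^j])$ the condition is
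that no two are in one row.

\emph{Young's rule} says that the permutation representation on colourings
with class sizes $\alpha_1\ge\alpha_2\ge\dotsb$ contains $\rho$ if and only if
$\rho\trianglerighteq\alpha$. In particular, $\rho$ has a non-zero vector fixed
by $\Sym(X)$ if and only if $\rho_1\ge|X|$, and a diagram with at most $r$ rows
occurs in the representation on all colourings by $r$ colours.

\subsection{Three known spectra}
The \emph{content} of a box is its column number minus its row number. The sum
of all transpositions acts on $\rho$ as the sum of the contents of its boxes
\cite{DS81}. If $\rho$ has size $\ell+1$, the eigenvalues of
$\sum_{i\le\ell}(i\;\ell{+}1)$ are the contents of the removable boxes
\cite[Lemma 3]{AK13}. Hence the unweighted star with $\ell$ edges satisfies
\begin{equation}\label{eq:star}
\lambda_{\max}(\text{star};\rho)\le\ell+j
\qquad\text{if $\rho$ has at most $j+1$ rows.}
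\end{equation}
Finally, let $L=\sum_{x<y}a_{x,y}(e_x-e_y)(e_x-e_y)^T$ be the Laplacian of $A$
on $\R^n$, with eigenvalues $0=\mu_0\le\mu_1\le\dotsb\le\mu_{n-1}$. Bacher's
result \cite{B94} (see also the appendix of \cite{AK13}) gives
\begin{equation}\label{eq:hook}
\lambda_1(A;[n-k,1^k])=\mu_1+\dotsb+\mu_k .
\end{equation}

\section{Star graphs and vertex degrees}\label{sec:deg}
Let $d_x=\sum_{y\ne x}a_{x,y}$ be the degree of $x$, and number the vertices so
that $d_1\le\dotsb\le d_n$. The test vector in our first lemma is the one used
in \cite{AK13}. The gain comes from computing its energy on the edges that
leave $S$.

\begin{lem}\label{lem:degup}
If $\tau$ has at most $k\le n/2$ boxes below its first row, then
\[
\lambda_1(A;\tau)\le d_1+\dotsb+d_{k+1}.
\]
\end{lem}
\begin{proof}
Let $\tau_1=n-j$ and $S=\{1,\dotsc,j\}$. Take a unit vector $f$ of $\tau$ which
is fixed by $\Sym(S^c)$. For $x\in S$, the vector $f+\sum_{y\notin S}(xy)f$ is
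fixed by $\Sym(S^c\cup\{x\})$, and this set is larger than $\tau_1$. So the
vector is zero. The numbers $\langle f,(xy)f\rangle$ with $y\notin S$ are all
equal, so each of them is $-1/(n-j)$.

Thus $\langle f,\nabla_{xy}f\rangle$ is $0$ on edges outside $S$, equals
$1+1/(n-j)$ on edges leaving $S$, and is at most $2$ on edges inside $S$. Using
$j\le n-j$,
\[
\langle f,\Delta_Af\rangle\le\Big(1+\frac1{n-j}\Big)(d_1+\dotsb+d_j)
\le d_1+\dotsb+d_{j+1}.\qedhere
\]
\end{proof}

We turn to the largest eigenvalue. Fix a diagram $\nu$ with $l$ boxes below its
first row, and let $Q$ be the set of colourings of the vertices with class
sizes $\nu_1,\nu_2,\dotsc$. By Young's rule $\nu$ occurs in $L^2(Q)$. Let
$\chi_x$ be the operator on $L^2(Q)$ of multiplication by the indicator that
$x$ does not have the first colour. Then $\sum_x\chi_x=l$.

\begin{lem}\label{lem:star}
Let $x$ be a vertex and $\theta>0$. Suppose that $0\le b_y\le\theta$ for all
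$y\ne x$, and that $\beta=\sum_yb_y\ge\theta$. Then, on $L^2(Q)$,
\[
\sum_yb_y\nabla_{xy}\le\beta-\theta+2\theta\chi_x+2\sum_yb_y\chi_y .
\]
\end{lem}
\begin{proof}
By scaling we may take $\theta=1$. Both sides are affine in $b$, so it is
enough to check the vertices of the polytope
$\{b\in[0,1]^{n-1}:\sum b_y\ge1\}$. These are the non-zero $0$--$1$ vectors.
Thus we have an unweighted star with $\ell\ge1$ edges on some vertex set $Z$,
and the right hand side is $\ell-1+2\sum_{z\in Z}\chi_z$.

The operator $\sum_{z\in Z}\chi_z$ commutes with $\Sym(Z)$. Consider its
eigenspace with eigenvalue $j$. If $j=0$ then $\Sym(Z)$ acts trivially there,
and the claim is $0\le\ell-1$. Suppose $j\ge1$. By Young's rule each
$\Sym(Z)$-component of the eigenspace has at most $j$ boxes below its first
row. By \eqref{eq:star} the left hand side is at most $\ell+j\le\ell-1+2j$.
\end{proof}

\begin{lem}\label{lem:degmax}
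If $\nu$ has $l<n/2$ boxes below its first row, then $\lambda_{\max}(A;\nu)$ is
at most the sum of the $2l$ largest degrees of $A$.
\end{lem}
For $l=1$ this is essentially the Anderson--Morley bound \cite{AM85}. For hooks
and unweighted graphs it is an inequality of Lew \cite{L25}. A different sharp
bound for two-row diagrams is proved in \cite{BBKL26}.

\begin{proof}
We show that for every $\theta>0$,
\begin{equation}\label{eq:theta}
\lambda_{\max}(A;\nu)\le2l\theta+\sum_x(d_x-\theta)_+ .
\end{equation}
The lemma follows on letting $\theta$ decrease to $d_{n-2l}$.

Call a vertex \emph{heavy} if its degree exceeds $\theta$. Suppose $x$ and $y$
are heavy, and lower $a_{x,y}$ by
$\epsilon=\min(a_{x,y},d_x-\theta,d_y-\theta)$. The right hand side of
\eqref{eq:theta} drops by $2\epsilon$, and the left hand side by at most
$2\epsilon$. So it is enough to prove \eqref{eq:theta} for the new graph. Doing
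this once for each pair, we may assume that no edge joins two heavy vertices.

An edge at a heavy vertex now has weight at most $\theta$, because its other
end has degree at most $\theta$. So lemma \ref{lem:star} applies to the star
around each heavy vertex, and these stars have no edge in common. For each
remaining edge we use $\nabla_{xy}\le2(\chi_x+\chi_y)$. This holds because
$\nabla_{xy}\le2$ commutes with $\chi_x+\chi_y$ and vanishes on its kernel.
Adding up,
\[
\Delta_A\le\sum_{x\text{ heavy}}(d_x-\theta+2\theta\chi_x)
+\sum_{y\text{ not heavy}}2d_y\chi_y
\le\sum_x(d_x-\theta)_++2\theta\sum_x\chi_x ,
\]
which gives \eqref{eq:theta}.
\end{proof}

\subsection{Complete bipartite graphs}
Our counterexamples come from $K_{m,m}$. Complete multipartite graphs were
analysed by Cesi \cite{C10}; we need just one eigenvalue.

\begin{proof}[Proof of theorem \ref{thm:neg}]
Let $m=\lceil r/\sqrt2\rceil$ and $j=2m-r+1$. Since $r\ge7$ we have $m\le r-2$,
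and so $1\le j\le m$. Also $2m<\sqrt2\,r+2\le n$. Let $A$ be the disjoint union
of the unweighted graph $K_{m,m}$ and a complete graph on $n-2m$ vertices whose
edges have weight $m$. The Laplacian of $A$ has two zero eigenvalues, and all
the others are at least $m$. By \eqref{eq:hook},
\begin{equation}\label{eq:hookbig}
\lambda_1(A;[n-k,1^k])\ge(k-1)m .
\end{equation}

By Young's rule $[2m-j,j]$ contains a non-zero vector fixed by the permutations
of the two sides of $K_{m,m}$. On this vector $\Delta_{K_{m,m}}$ agrees with
$\Delta_{K_{2m}}$, which by the content formula is the scalar
$j(2m-j+1)=jr$. So by \eqref{eq:dual} the reflected diagram
$\alpha=[2^j,1^{2m-2j}]$ satisfies $\lambda_1(K_{m,m};\alpha)\le2m^2-jr$.

Add to $\alpha$ one box at the bottom of the first column and $n-2m-1$ boxes in
the first row. The resulting diagram $\sigma$ has $2m-j+1=r$ rows. By Pieri's
rule and Frobenius reciprocity, its restriction to $S_{2m}\times S_{n-2m}$
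contains $\alpha\otimes[n-2m]$. Therefore
\[
\lambda_1(A;\sigma)\le2m^2-(2m-r+1)r=(\sqrt2\,m-r)^2+(2\sqrt2-2)rm-r .
\]
The square is less than $2$, and $(2\sqrt2-2)r<k$ by assumption. Hence
$\lambda_1(A;\sigma)<2+km-r\le(k-1)m$. Compare with \eqref{eq:hookbig}.
\end{proof}

The same construction with $m=3$, $r=5$ and $k=4$ gives the values $8$ and $9$.
So $[n-4,1^4]\not\succeq[n-5,2,1^3]$ for all $n\ge7$, although the first
diagram dominates the second.

\section{The low eigenvalues of the Laplacian}\label{sec:low}
Degrees cannot give clauses (2) and (3), since a graph with large degrees may
have many small eigenvalues. We therefore compare both diagrams with $\mu_m$.

\subsection{A long first row}
We need a test vector which lies exactly in $\tau$. We build it from the
spectral embedding of the vertices, familiar from higher order Cheeger
inequalities \cite{LOT14}, but we do not round this embedding to functions with
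disjoint supports.

\begin{lem}\label{lem:specup}
Let $\tau$ have exactly $k\ge1$ boxes below its first row, and let
$2k-1\le m\le n-1$. Then
\[
\lambda_1(A;\tau)\le k\,\frac{m+k-1}{m-2k+2}\,\mu_m .
\]
\end{lem}
\begin{proof}
Let $W\subset\R^n$ be spanned by eigenvectors of $L$ for $\mu_1,\dotsc,\mu_m$,
chosen orthogonal to the constants. Let $w_x$ be the projection of $e_x$ on
$W$, so that $\langle w,w_x\rangle=w(x)$ for $w\in W$. Let $\bar\tau$ be $\tau$
without its first row. The group $S_k$ permutes the factors of
$W^{\otimes k}$, and we let $P$ be the central element of $\R[S_k]$ which
projects on the $\bar\tau$-isotypic component. For any tuple of vertices
$\omega=(x_1,y_1,\dotsc,x_k,y_k)$ put
\[
F(\omega)=P\big((w_{x_1}-w_{y_1})\otimes\dotsb\otimes(w_{x_k}-w_{y_k})\big).
\]
Let $\Omega_j$ be the set of $j$-tuples of distinct vertices. Our test vector
is the restriction of $F$ to $\Omega_{2k}$.

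\emph{Step 1: the coordinates of $F$ lie in the $\tau$-isotypic component of
$L^2(\Omega_{2k})$.} Consider the function
$P(w_{z_1}\otimes\dotsb\otimes w_{z_k})$ of $z\in\Omega_k$. Its coordinates are
of type $\bar\tau$ for the action of $S_k$ on the entries of $z$. So, under
$S_n$, they lie in a multiple of $\Ind(\bar\tau\otimes[n-k])$. By Pieri's rule
every component of this representation other than $\tau$ has first row longer
than $n-k$.

We get $F$ from this function by an alternating sum over $z_i\in\{x_i,y_i\}$,
and this operation commutes with $S_n$. Its image consists of functions which
change sign when $x_i$ and $y_i$ are exchanged. Such functions form the
representation $\Ind([1^2]^{\otimes k}\otimes[n-2k])$, and by Pieri's rule all
its components have first row at most $n-k$. Only $\tau$ is left.

\emph{Step 2: $F$ does not vanish on $\Omega_{2k}$.} Choose the pairs
$(x_i,y_i)$ one after the other. At each stage at most $2k-2<m$ vertices have
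been used, so some non-zero $w\in W$ vanishes on all of them. Since $w$ sums to
zero, there are unused vertices with $w(x_i)\ne w(y_i)$. Then
$w_{x_i}-w_{y_i}$ is not orthogonal to $w$, while the earlier differences are.
So the $k$ differences are linearly independent. Their tensor product generates
the regular representation of $S_k$, and hence is not killed by $P$.

\emph{Step 3: the last factor.} Fix the first $k-1$ pairs, that is, some
$\omega'\in\Omega_{2k-2}$. Let $T$ be the set of the $n-2k+2$ unused vertices.
Write $u_i=w_{x_i}-w_{y_i}$ and $U=u_1\otimes\dotsb\otimes u_{k-1}$, and define
a positive semidefinite quadratic form on $W$ by
\[
q_{\omega'}(w)=\|P(U\otimes w)\|^2 .
\]
Let $W_T$ be the space of those $w\in W$ which vanish outside $T$. It is
orthogonal to every $u_i$, and $\dim W_T\ge m-2k+2$. We claim that
\begin{equation}\label{eq:trace}
\tr q_{\omega'}\le(m+k-1)\,q_{\omega'}(w)
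\qquad\text{for every unit vector }w\in W_T .
\end{equation}
To see this, put $J=\sum_{i<k}(ik)$. For $g\in S_k$, and with $e$ running over
an orthonormal basis of $W$, we have
\[
\sum_e\langle U\otimes e,\,g(U\otimes e)\rangle
=\langle U\otimes w,\,g(m+J)(U\otimes w)\rangle .
\]
Indeed, on the right only permutations fixing $k$ contribute, as $w$ is
orthogonal to the $u_i$. If $g(k)=k$, both sides equal $m\langle U,gU\rangle$.
Otherwise both equal $\langle U,g'U\rangle$, where $g'=g\,(ik)$ with
$i=g^{-1}(k)$ is obtained by deleting $k$ from its cycle. By linearity the
identity holds with $P$ in place of $g$. Since $P$ is an orthogonal projection
commuting with $J$, and $\|J\|\le k-1$, we get \eqref{eq:trace}.

\emph{Step 4: the norm.} The matrix $\sum_{x,y\in T}(e_x-e_y)(e_x-e_y)^T$ is
$2|T|$ times the projection on the vectors supported in $T$ with sum zero.
These include $W_T$. So $\sum_{x,y\in T}q_{\omega'}(w_x-w_y)$ is at least
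$2|T|$ times the trace of $q_{\omega'}$ on $W_T$. By \eqref{eq:trace},
\begin{equation}\label{eq:norm}
\sum_{\omega\in\Omega_{2k}}\|F(\omega)\|^2
\ge2(n-2k+2)\,\frac{m-2k+2}{m+k-1}\sum_{\omega'}\tr q_{\omega'} .
\end{equation}

\emph{Step 5: the energy.} The quantity $\langle F,\nabla_{xy}F\rangle$ is the
sum of $\|F(\omega)-F((xy)\omega)\|^2$ over the unordered pairs
$\{\omega,(xy)\omega\}$ in $\Omega_{2k}$. If $\omega$ contains just one of $x$
and $y$, the two tuples differ in one entry. If it contains both, then,
displaying only these two entries,
\begin{align*}
\|F(x,y)-F(y,x)\|^2\le{}&\|F(x,y)-F(x,x)\|^2+\|F(x,x)-F(y,x)\|^2\\
&+\|F(x,y)-F(y,y)\|^2+\|F(y,y)-F(y,x)\|^2 .
\end{align*}
This is the average of two instances of
$\|u+v\|^2\le2\|u\|^2+2\|v\|^2$. In every resulting term one entry moves
between $x$ and $y$ while the other $2k-1$ entries are distinct, and no term
appears twice.

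By symmetry we may take the moving entry to be $x_k$, at the price of a factor
$2k$. The term is then $q_{\omega'}(w_x-w_y)$, and there are $n-2k+2$ choices
for $y_k$. Since $\sum_{x<y}a_{x,y}(w_x-w_y)(w_x-w_y)^T=L|_W\le\mu_m$, we get
\begin{align*}
\langle F,\Delta_AF\rangle
&\le2k(n-2k+2)\sum_{\omega'}\sum_{x<y}a_{x,y}\,q_{\omega'}(w_x-w_y)\\
&\le2k(n-2k+2)\,\mu_m\sum_{\omega'}\tr q_{\omega'} .
\end{align*}
Together with \eqref{eq:norm} and steps 1 and 2, this proves the lemma.
\end{proof}

\subsection{Long columns}
For the lower bound we treat the marbles of one column as fermions. The
operators in the next proof are those of the supersymmetric $t$--$J$ model, and
the inequality $\Gamma\le I$ is the Pauli exclusion principle.

Realize $\sigma$ inside $\R[S_n]$ as in \S\ref{sec:rep}, and let $f$ be a unit
vector in it. Fix a column, and let $C$ be the set of numbers written in it.
Let $\eta_x$ be the operator of multiplication by the indicator of
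$\{\pi:x\in\pi(C)\}$. Define a symmetric $n\times n$ matrix $\Gamma$ by
\[
\Gamma_{xx}=\langle f,\eta_xf\rangle,\qquad
\Gamma_{xy}=\langle f,(xy)\eta_y(1-\eta_x)f\rangle\quad(x\neq y).
\]
Clearly $\tr\Gamma=|C|$. Let $p_{xy}=\eta_x+\eta_y-\eta_x\eta_y$, a projection
which commutes with $(xy)$. By \eqref{eq:anti} we have
$(xy)\eta_x\eta_yf=-\eta_x\eta_yf$. Separating the permutations for which one
or both of $x,y$ lie in $\pi(C)$, we find
\begin{equation}\label{eq:edge}
\Gamma_{xx}+\Gamma_{yy}-2\Gamma_{xy}=\langle f,p_{xy}\nabla_{xy}f\rangle .
\end{equation}

\begin{lem}\label{lem:pauli}
If $\sigma$ has $r$ rows, then $\Gamma\le I$ and
$\Gamma+(r-1)\diag\Gamma\ge0$.
\end{lem}
\begin{proof}
For each $N$ let $H_N$ be the space with orthonormal basis
$(e_{x_1}\wedge\dotsb\wedge e_{x_N})\otimes c$, where $x_1<\dotsb<x_N$ and $c$
is a colouring of the other $n-N$ vertices by $r$ colours. The group $S_n$ acts
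on $H_N$ by permuting the vertices. Let $\eta_x$ act as the indicator that $x$
is one of the $x_i$.

We first transfer $f$ to this space, with $N=|C|$. The functions which are
antisymmetric under right multiplication by $\Sym(C)$ form the representation
$\Ind(\sgnrep\otimes\R[\Sym(C^c)])$. Decompose $\R[\Sym(C^c)]$ into orthogonal
irreducible representations $Y$. This splits our space orthogonally into the
spaces $\Ind(\sgnrep\otimes Y)$, each invariant under $S_n$ and under all
$\eta_x$. By Pieri's rule $f$ has a component in such a space only if the
diagram of $Y$ is contained in $\sigma$. In that case $Y$ has at most $r$ rows,
so it embeds in the colourings by $r$ colours. Inducing, we get an isometric
embedding of $\Ind(\sgnrep\otimes Y)$ in $H_N$ which commutes with $S_n$ and
with the $\eta_x$. Hence $\Gamma$ is a convex combination of the corresponding
matrices of unit vectors in $H_N$, and we may assume that $f\in H_N$.

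For a vertex $x$ and a colour $i$, let $b_{x,i}$ be the operator on
$\bigoplus_NH_N$ which removes $e_x$ from the wedge, by the interior product,
and gives $x$ the colour $i$. Its adjoint kills a basis vector unless $x$ has
colour $i$. If it has, the adjoint erases this colour and puts $e_x$ at the
front of the wedge. For $x\ne y$,
\begin{align*}
b_{x,i}^*b_{x,i}&=\eta_x, &\sum_ib_{x,i}b_{x,i}^*&=1-\eta_x,\\
b_{x,i}b_{y,i}^*&=-b_{y,i}^*b_{x,i},
&\sum_ib_{x,i}^*b_{y,i}&=(xy)\eta_y(1-\eta_x).
\end{align*}
It follows that $\Gamma+(r-1)\diag\Gamma$ is the Gram matrix of the $n$ vectors
$(b_{x,i}f)_{i\le r}$, and that $I-\Gamma$ is the Gram matrix of the $n$
vectors $(b_{x,i}^*f)_{i\le r}$. So both are positive semidefinite.
\end{proof}

Since $\Gamma$ may have negative eigenvalues, we cannot use it with $L$
directly. We pass to the heat kernel, using an inequality of Hermon, Kozma \&
Salez \cite[Proposition 3]{HKS26} which refines \cite{AK20}. Alon \cite{A26}
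used it in a similar way with the spectral gap. We include its short proof. A
symmetric matrix is regarded as a weighted graph by ignoring its diagonal.

\begin{lem}[\cite{HKS26}]\label{lem:heat}
For $t\ge0$ we have $\Delta_{e^{-tL}}\le t\Delta_A$ in every representation.
\end{lem}
\begin{proof}
The octopus inequality \cite[Theorem 2.3]{CLR10} states that for a vertex $x$
and numbers $c_y\ge0$, $y\neq x$,
\[
\Big(\sum_yc_y\Big)\sum_yc_y\nabla_{xy}\ge\sum_{y<z}c_yc_z\nabla_{yz}.
\]
Let $K$ be a symmetric stochastic matrix. Take $c_y=K_{xy}$ and add
$K_{xx}\sum_{y\ne x}K_{xy}\nabla_{xy}$ to both sides. Summing over $x$ gives
$2\Delta_K\ge\Delta_{K^2}$. For large $j$ the matrix $K=I-2^{-j}tL$ is
stochastic, so $t\Delta_A=2^j\Delta_K\ge\Delta_{K^{2^j}}$. Now let
$j\to\infty$.
\end{proof}

\begin{lem}\label{lem:speclow}
Let $\sigma$ have columns of lengths $r=h_1\ge h_2\ge\dotsb$, and let
$1\le m\le n-1$. Then
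\begin{align}
\lambda_1(A;\sigma)&\ge\frac{\mu_m}{2\log(4r)}
\sum_s\Big(\frac34h_s-m\Big)_+,\label{eq:many}\\
\lambda_1(A;\sigma)&\ge\frac{\mu_m}{\log(4\min(r,n/r))}
\Big(\frac34r-m\Big).\label{eq:one}
\end{align}
\end{lem}
\begin{proof}
We may assume $\mu_m>0$. Let $f$ be a unit eigenvector for
$\lambda_1(A;\sigma)$, and let $\Gamma^s$ and $p^s_{xy}$ be the objects defined
above for the $s^{\text{th}}$ column. Fix $t>0$ and put $K=e^{-tL}$. The
Laplacian of the graph $K$ is $I-K$, so by \eqref{eq:edge}
\[
E_s:=\sum_{x<y}K_{xy}\langle f,p^s_{xy}\nabla_{xy}f\rangle
=h_s-\tr(K\Gamma^s).
\]
Each $E_s$ is non-negative. Since $p^1_{xy}\le1$ and $\sum_sp^s_{xy}\le2$,
lemma \ref{lem:heat} gives
\begin{equation}\label{eq:Es}
E_1\le t\lambda_1(A;\sigma),\qquad\sum_sE_s\le2t\lambda_1(A;\sigma).
\end{equation}

Compute $\tr(K\Gamma^s)$ in an orthonormal eigenbasis of $L$. Since
$\Gamma^s\le I$, the eigenvectors for $\mu_0,\dotsc,\mu_{m-1}$ contribute at
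most $m$. For the others we bound $\Gamma^s$ from above either by $I$ or by
$\Gamma^s+(r-1)\diag\Gamma^s$. By lemma \ref{lem:pauli} both are positive
semidefinite upper bounds, and their traces are $n$ and $rh_s$. Hence
\[
E_s\ge h_s-m-e^{-t\mu_m}\min(n,rh_s).
\]
For $t=\log(4r)/\mu_m$ this gives $E_s\ge\frac34h_s-m$ for all $s$. For
$t=\log(4\min(r,n/r))/\mu_m$ it gives $E_1\ge\frac34r-m$. Both claims now follow
from \eqref{eq:Es}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of theorem \ref{thm:main}]
In each of the three cases $r>k+1$, while $\tau$ has at most $k+1$ rows. So
$\tau\ne\sigma$, and it remains to compare the eigenvalues for an arbitrary
$A$.

(1) The diagram $\sigma'$ has $l=n-r<n/2$ boxes below its first row, and
$n-2l=2r-n\ge k+1$. The sum of all degrees is $2\wt(A)$. So \eqref{eq:dual},
lemma \ref{lem:degmax} and lemma \ref{lem:degup} give
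\[
\lambda_1(A;\sigma)\ge d_1+\dotsb+d_{n-2l}\ge d_1+\dotsb+d_{k+1}
\ge\lambda_1(A;\tau).
\]

In the other two cases $n\ge r>6k$, and we take $m=4k$. Let $j\le k$ be the
number of boxes of $\tau$ below its first row. If $j=0$ there is nothing to
prove. Otherwise lemma \ref{lem:specup} gives
\[
\lambda_1(A;\tau)\le j\,\frac{4k+j-1}{4k-2j+2}\,\mu_{4k}\le\frac52k\mu_{4k}.
\]
It is therefore enough to show that $\lambda_1(A;\sigma)\ge\frac52k\mu_{4k}$.

(2) Let $b=\sum_s(h_s-6k)_+$ be the number of boxes of $\sigma$ below row $6k$.
Then $r\le b+6k$ and $\sum_s(\frac34h_s-4k)_+\ge\frac34b$. By \eqref{eq:many},
\[
\lambda_1(A;\sigma)\ge\frac{3b}{8\log(4b+24k)}\,\mu_{4k}.
\]
The fraction increases with $b$, so we may put $b=20ku$, where $u=\log(8k)>2$.
Then $\log(4b+24k)=u+\log(10u+3)\le3u$, and the fraction is at least
$\frac52k$.

(3) Put $u=\log(4\min(r,n/r))\ge\log4>\frac87$. Since $r\ge8ku$, we have
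$\frac34r-4k\ge6ku-4k\ge\frac52ku$. Now apply \eqref{eq:one}.
\end{proof}

Let us close with a remark on the question raised in \cite{AK13}, of describing
the diagrams below $[n-2,1^2]$. By \eqref{eq:hook},
$\lambda_1(A;[n-2,1^2])\le2\mu_2$. For $r\ge14$ we have
$\frac34r-2\ge2\log(4r)$, so \eqref{eq:one} with $m=2$ shows that
$\sigma\prec[n-2,1^2]$ for every $n$ and every $\sigma$ with at least $14$
rows. We do not know whether three rows are enough for all
$\sigma\neq[n-2,1^2]$.

\end{document}
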